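# Lyapunov exponents below the constellation dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alibabaei showed that the top Lyapunov exponent of a finite family of positive $(d+1)\times(d+1)$ matrices can be computed to $L$ digits with $O(L^{3d})$ arithmetic operations. For invertible matrices the work exponent of that method is $3d_*$, where $d_*$ is the constellation dimension. For invertible positive matrices we reduce the work to $L^{h-1}$, up to logarithmic factors, where $h$ is the Coxeter number of a semisimple group attached to the family. Always $h-1\le d_*$, and $d_*$ can be of order $h^2$ even for simple groups. We prove that $L^{h-1}$ is the exact order of the approximation rank of the logarithmic growth kernel.

We also determine the cost of constellations. For invertible families the minimal number of atoms has exact order $L^{d_*}$, and a constellation of that size can be built in time nearly linear in its size. For arbitrary positive families, singular matrices included, we replace the exponent $3d$ by the dimension of the Zariski closure of the attractor.

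## 1 Introduction

Fix positive $(d+1)\times(d+1)$ matrices $A_0,\dots,A_{m-1}$ and positive probabilities $\pi_0,\dots,\pi_{m-1}$. For independent indices with this law, the Lyapunov exponent is the almost sure limit
$$\lambda=\lim_{n\to\infty}\frac1n\log\|A_{i_1}\cdots A_{i_n}\|.$$
We ask how the work needed to find $\lambda$ within $\varepsilon$ grows with $L=\log(1/\varepsilon)$.

As an application, take generic totally positive $20\times20$ matrices and the sum of their ten largest Lyapunov exponents. The method of [A] needs $L^{300+o(1)}$ operations, and any constellation needs at least $cL^{100}$ atoms. Our algorithm uses $L^{19+o(1)}$ operations.

### 1.1 Preliminaries

Pollicott's determinant method [P] treats positive invertible matrices with work $\exp(O(L^{d/(d+1)}))$. Jurga and Morris [JM] made its error explicit for $d=1$. Bandtlow and Slipantschuk [BS] discretize the transfer operator by interpolation. The closest work is Alibabaei's [A, Theorem 1.4], which gives $O(L^{3d})$ for every positive family and extends that author's earlier bound for $d=1$.

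As in [A], an operation is a real field operation or a logarithm. The family is fixed, and constants $C,c>0$ may depend on it and change from line to line. We write $\widetilde O(n^e)$ for $O(n^e)$ times an absolute power of $\log n$.

Our algorithms use finitely many precomputed numbers, such as Perron vectors and coefficients of equations. These are independent of $\varepsilon$ and algebraic over the field generated by the entries and the $\pi_i$. We call them *algebraic constants*.

### 1.2 Stationary measures and constellations

Let $\Delta$ be the probability simplex and $\Delta_{\mathbb C}$ its complex affine hull. For a word $w$, write $A_w,\pi_w$ for the corresponding products and $f_w(x)=A_wx/(\mathbf 1^\top A_wx)$. Let $\mathcal K=\bigcup_i f_i(\mathcal K)$ be the attractor, and $\mathcal K'$ that of the transposed family. Put $\mathcal Lu=\sum_i\pi_i\,u\circ f_i$. The unique stationary measure $\nu$ is supported on $\mathcal K$, and
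$$\lambda=\nu(\Phi),\qquad \Phi(x)=\sum_i\pi_i\log(\mathbf 1^\top A_ix).$$

Following [A], a *constellation* $\eta$ is a finitely supported signed measure of mass one on $\Delta^\circ$. Its *defect* is $\|\eta-\mathcal L^*\eta\|_{K_a}$, where $a\in\Delta^\circ$ is fixed and
$$\|\sigma\|_{K_a}^2=\iint\prod_j\frac{(x_j+a_j)(y_j+a_j)}{2a_j(x_j+y_j)}\,d\sigma(x)\,d\sigma(y).$$
The clock inequality [A, Theorem 1.3] bounds $|\lambda-\eta(\Phi)|$ by $\pi/\sqrt2$ times the defect.

Let $D\le d$ be the dimension of the Zariski closure of $\mathcal K$ in $\Delta_{\mathbb C}$. For invertible families, the constellation dimension $d_*$ equals $D$ [A, Corollary 1.10]. If $d_*\geq1$, the construction in [A, Theorem 1.11] uses $L^{d_*+o(1)}$ atoms and $L^{3d_*+o(1)}$ operations.

### 1.3 Main results I

**Theorem 1.1.** *For every positive family, $\lambda$ can be computed within $\varepsilon$ using $\widetilde O(L^D)$ operations.*

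For invertible families, the same work produces a constellation, and this is optimal up to logarithmic factors.

**Theorem 1.2.** *Let the family be positive and invertible, with $d_*\ge1$.*

1. *A constellation with $O(L^{d_*})$ atoms and defect at most $\varepsilon$ can be computed in $\widetilde O(L^{d_*})$ operations.*
2. *Every constellation with defect at most $\varepsilon$ has at least $cL^{d_*}$ atoms.*

*For an arbitrary positive family, (1) holds with $d$ in place of $d_*$, and (2) holds with the constellation dimension of any invertible subfamily.*

### 1.4 Main results II

Theorem 1.2 is a barrier for constellations, but $\lambda$ itself can be cheaper. Assume here that the family is positive and invertible.

Let $E=\operatorname{Span}_{\mathbb C}\mathcal K$, and let $W$ be the span of the linear forms $x\mapsto p^\top x$ on $E$, for $p\in\mathcal K'$. Composition with $A_w$ defines $g_w\in GL(W)$. Let $G$ be the Zariski closure of the group generated by the $g_i$. The commutator subgroup $H$ of its identity component is semisimple (Lemma 6.3).

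**Definition 1.3.** The *Coxeter number* $h$ of the family is the largest Coxeter number of a simple factor of $H$. If $H$ is trivial, put $h=1$.

**Theorem 1.4.** *For every positive invertible family, $\lambda$ can be computed within $\varepsilon$ using $\widetilde O(L^{h-1})$ operations. Moreover, $h-1\le d_*$.*

This exponent has an analytic meaning. Let $\varrho(\varepsilon)$ be the least $r$ for which there are continuous complex functions $a_j$ on $\mathcal K'$ and $b_j$ on $\mathcal K$ with
$$\sup_{p\in\mathcal K',\,x\in\mathcal K}\Big|\log p^\top x-\sum_{j=1}^r a_j(p)b_j(x)\Big|\le\varepsilon .$$

**Theorem 1.5.** *If $h\ge2$, then $\varrho(\varepsilon)\asymp L^{h-1}$ as $\varepsilon\to0$.*

In particular, no smaller linear model of the growth exists. Fix $\ell\in\mathcal K'$ and $b\in\mathcal K$. Suppose that $r\times r$ matrices $Z_i$ and vectors $\xi,\xi'$ satisfy $|\xi'^\top Z_w\xi-\log\ell^\top A_wb|\le\varepsilon$ for all words $w$. Cutting $w$ in two approximates $\log p^\top x$ with rank $r+2$ on a product of dense sets. Partitions of unity then give $r+2\ge\varrho(2\varepsilon)\ge cL^{h-1}$.

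Two limitations remain. Our lower bounds concern constellations and linear models, not arbitrary algorithms. Also, for families with singular matrices the constellation dimensions can be fractional and smaller than $D$. We do not attain those exponents, and for some such families [A, Theorem 1.11] remains the better bound.

### 1.5 Roadmap

Section 2 gives examples. Section 3 solves the stationary equation at nearly the cost of one application of the transfer operator. Sections 4 and 5 prove Theorem 1.1 and Theorem 1.2(1). Section 6 proves Theorem 1.4, and Section 7 proves Theorem 1.2(2) and Theorem 1.5.

## 2 Examples

**Example 2.1.** Let $B_i$ be $N\times N$ matrices with all minors positive. Then the matrices $A_i=\wedge^kB_i$ are positive and invertible, and their top exponent is the sum of the $k$ largest exponents of the $B_i$.

By Levi's theorem, each simple factor of $\operatorname{Lie}H$ has a nontrivial irreducible representation of dimension at most $N$. If that factor has Coxeter number $h'$, then above each simple root there are roots of all heights $1,\dots,h'-1$. So the closed projective orbit in this representation has dimension between $h'-1$ and $N-1$. Hence $h\le N$, and *the whole Lyapunov spectrum of the $B_i$ costs $\widetilde O(L^{N-1})$ operations.*

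If the Zariski closure of the group generated by the $B_i$ contains $SL_N$, the attractor is Zariski dense in the Grassmannian, so $d_*=k(N-k)$.

**Example 2.2.** For a family acting irreducibly, $d_*$ is the dimension of the closed projective $H$-orbit, by Lemma 6.3. Some values follow.

| Type and representation | $d$ | $d_*$ | $h-1$ |
|---|---|---|---|
| $SL_N$, standard | $N-1$ | $N-1$ | $N-1$ |
| $SO_{2N}$, standard | $2N-1$ | $2N-2$ | $2N-3$ |
| $Spin_{2N}$, half-spin | $2^{N-1}-1$ | $N(N-1)/2$ | $2N-3$ |
| $E_8$, adjoint | $247$ | $57$ | $29$ |

## 3 Doubling the precision

### 3.1 A complex neighbourhood

**Lemma 3.1.** *For small $\rho>0$, let $\Omega$ be the $\rho$-neighbourhood of $\mathcal K$ in $\Delta_{\mathbb C}$. Then $\Phi$ and all $f_w$ are bounded and holomorphic on $\Omega$, and $\operatorname{diam}f_w(\Omega)\le C\kappa^{|w|}$ for some $\kappa<1$. The closures of $\Omega$ and of the $f_i(\Omega)$ lie in $\{\operatorname{Re}x_j>0\text{ for all }j\}$.*

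*Proof.* The entries of $p=A_w^\top\mathbf 1$ are comparable, uniformly in $w$. Thus $\operatorname{Re}p^\top x\ge\frac12\min_jp_j$ on $\Omega$ for small $\rho$. The point $f_w(x)$ is an affine combination of the vertices of $f_w(\Delta)$, with uniformly bounded coefficients $p_jx_j/p^\top x$. Birkhoff contraction gives $\operatorname{diam}f_w(\Delta)\le C\kappa^{|w|}$. The other assertions follow by continuity. ∎

### 3.2 Solving the stationary equation

Let $b\in\mathcal K$ be the Perron vector of $A_0$. For a fixed block length $k$, put $\mathsf m(u)=\mathcal L^ku(b)$.

A *scheme* consists of Banach spaces $\mathcal B,X$, bounded maps $R:\mathcal B\to X$ and $S:X\to\mathcal B$, and contractive projections $P_n$ on $X$ with $P_nP_{n'}=P_{\min(n,n')}$. We require that $\nu$ and $\mathsf m$ be bounded functionals on $\mathcal B$, and that

- (S1) $\nu(u)=\mathsf m(u)+\nu(SRu)$;
- (S2) $\|R\|\,\|S\|\le1/4$;
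- (S3) $\|(I-P_n)R\|+\|S(I-P_n)\|\le Ce^{-cn}$.

The next argument runs Schulz's iteration [Sc] on nested discretizations, in the spirit of multigrid methods [Ha].

**Proposition 3.2.** *Let $T_n=P_nT_nP_n$ satisfy $\|T_n-P_nRSP_n\|\le Ce^{-cn}$. Suppose that on $P_nX$, linear combinations, truncations and $T_n$ cost $\widetilde O(n^e)$, where $e\ge1$. Then there are $n_j=2^jn_0$ and uniformly bounded operators $B_j$, costing $\widetilde O(n_j^e)$ on $P_{n_j}X$, such that*
$$|\nu(u)-\mathsf m(u)-\mathsf m(SB_jP_{n_j}Ru)|\le Ce^{-cn_j}\|u\|.\tag{3.1}$$
*For a given $u$, the cost hypothesis is needed only on a subspace that contains all $P_nRu$ and is preserved by all $P_n$ and $T_n$.*

*Proof.* Put $T=RS$. Iterating (S1) gives $\nu(u)=\mathsf m(u)+\mathsf m(S(I-T)^{-1}Ru)$. By (S3), we can choose $n_0$ with $\|T-T_{n_j}\|\le2^{-2^j}/12$ for all $j$. Define
$$B_0=I,\qquad B_{j+1}=B_j+B_j\big(I-(I-T_{n_{j+1}})B_j\big).$$
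The errors $E_j=I-(I-T)B_j$ satisfy
$$E_{j+1}=E_j^2-(I-E_j)(T_{n_{j+1}}-T)B_j.$$
If $\|E_j\|\le1/4$, then $\|B_j\|\le5/3$, and so $\|E_{j+1}\|\le\|E_j\|^2+3\|T-T_{n_{j+1}}\|$. By induction $\|E_j\|\le\frac12 2^{-2^j}$. This and (S3) give (3.1).

Induction also gives $B_j-I=P_{n_j}(B_j-I)P_{n_j}$. So applying $B_j$ to a longer vector only requires applying it to the truncation. The costs therefore satisfy $t_{j+1}\le2t_j+\widetilde O(n_{j+1}^e)$, which gives $t_j=\widetilde O(n_j^e)$. ∎

## 4 Algebraic dimension and complexity

### 4.1 Overview

Only values on $\mathcal K$ matter. We therefore reduce functions modulo equations of $\mathcal K$ to finitely many power series in $D$ variables, and compose these quickly.

Throughout, $|\zeta|$ is the maximum norm, and $\mathcal A$ is the space of power series in $\zeta$ with the $\ell^1$ norm on coefficients. We use standard fast multiplication, Newton iteration, evaluation and interpolation [GG].

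### 4.2 Composition

**Theorem 4.1** (Kinoshita–Li [KL, Theorem 1]). *Over any commutative ring, for polynomials $f,g$ of degree less than $n$, one can compute $f(g(s))\bmod s^n$ in $\widetilde O(n)$ ring operations.*

We need the following consequence. Reduction to one variable by reversion goes back to Brent and Kung [BK].

**Lemma 4.2.** *Let $v$ be a polynomial of degree less than $n$ in $D$ variables. Let $g$ be a $D$-tuple of power series, known below degree $n$, whose Jacobian at $0$ has nonzero leading principal minors. Then $v\circ g$ can be computed below degree $n$ in $\widetilde O(n^D)$ operations.*

*Proof.* Call a substitution elementary if it changes one variable. Apply Theorem 4.1 over the ring of polynomials in the other variables, modulo their $n$th powers. This performs an elementary substitution in $\widetilde O(n^D)$ operations. Newton iteration inverts an invertible elementary germ within the same bound.

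After translating $v$, assume $g(0)=0$. The germs $G_j=(g_1,\dots,g_j,\zeta_{j+1},\dots,\zeta_D)$ are invertible. Each $F_j=G_j\circ G_{j-1}^{-1}$ is elementary, with $j$th coordinate $g_j\circ F_1^{-1}\circ\cdots\circ F_{j-1}^{-1}$. Compute the $F_j$ in order, and then $v\circ g=v\circ F_D\circ\cdots\circ F_1$. ∎

### 4.3 Charts

Let $V\supset\mathcal K$ be an algebraic set of dimension $D\ge1$, defined over the algebraic constants. The Zariski closure of $\mathcal K$ is so defined, because the Perron vectors of the $A_w$ are dense in $\mathcal K$.

**Lemma 4.3.** *Every point of $\mathcal K$ has a bounded convex open neighbourhood $O$, affine coordinates $(\zeta,y)\in\mathbb C^D\times\mathbb C^{d-D}$ with $|\zeta|<1/2$ on $O$, and finitely many bounded linear maps $u\mapsto u_\beta$ from $H^\infty(\Omega)$ to $H^\infty(|\zeta|<5)$, such that:*

1. *$u=\sum_\beta u_\beta(\zeta)y^\beta$ on $\mathcal K\cap O$.*
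2. *Near $0$, $u_\beta=\sum_\gamma\Lambda_{\beta\gamma}\cdot(u\circ\psi_\gamma)$. The sum is finite, the germs $\psi_\gamma$ take values in $\Omega$, and the expansions of $\Lambda_{\beta\gamma},\psi_\gamma$ below degree $n$ cost $\widetilde O(n^D)$.*

*If $V$ is real and smooth of dimension $D$ at the point, one can use only $u_0=u\circ\psi$, where $\psi:\{|\zeta|\le5\}\to\Omega$ is holomorphic and real on real points.*

*Proof.* Noether normalization gives linear coordinates $(z,y)$ and polynomials $p_j(z,y_j)$ that vanish on $V$ and are monic and squarefree in $y_j$. Let $(z^0,y^0)$ be the point. Choose $\tau$, and then a rational $r$, so small that
$$\{|z-z^0|\le6r,\ |y-y^0|\le\tau\}\subset\Omega$$
and $p_j\ne0$ whenever $|z-z^0|\le6r$ and $|y_j-y_j^0|=\tau$.

Choose a rational $z^1$ with $|z^1-z^0|<r/4$ at which no discriminant of the $p_j$ vanishes. Put $\zeta=(z-z^1)/r$ and $O=\{|\zeta|<1/2,\ |y-y^0|<\tau\}$.

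Let $q_j(\zeta,\cdot)$ be the monic factor of $p_j$ formed from the roots inside the circle $|y_j-y_j^0|=\tau$. It is holomorphic for $|\zeta|\le5$. Integrating over these circles, define
$$\sum_\beta u_\beta(\zeta)y^\beta=\oint u(\zeta,t)\prod_j\frac{q_j(\zeta,t_j)-q_j(\zeta,y_j)}{(t_j-y_j)\,q_j(\zeta,t_j)}\frac{dt_j}{2\pi i}.$$
This is bounded in terms of $\|u\|$, and equals $u$ at common zeros of the $q_j$. That proves (1).

Near $\zeta=0$ the roots are simple, so the formula is Lagrange interpolation at holomorphic nodes $\psi_\gamma(\zeta)$. Newton iteration expands the nodes and the inverse Vandermonde matrix $\Lambda$. That proves (2).

At a real smooth point, use instead the graph given by the implicit function theorem. ∎

### 4.4 Proof of Theorem 1.1

If $D=0$, then $\nu$ is the stationary law of a finite Markov chain, and $\nu(\Phi)$ is a finite sum of logarithms. Assume $D\ge1$.

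Cover $\mathcal K$ by finitely many sets $O_c$ from Lemma 4.3. Put $\mathcal B=H^\infty(\Omega)$, $X=\bigoplus_{c,\beta}\mathcal A$ and $Ru=(u_{c,\beta})$. Let $P_n$ keep the degrees below $n$. For $v\in X$, write $v_c=\sum_\beta v_{c,\beta}(\zeta)y^\beta$, a function on $O_c$.

By Lemma 3.1, for large $k$ each set $f_w(\Omega)$ with $|w|=k$ lies in some $O_{c(w)}$. Define
$$Sv(x)=\sum_{|w|=k}\pi_w\big(v_{c(w)}(f_wx)-v_{c(w)}(f_wb)\big).$$
On $\mathcal K$ we have $SRu=\mathcal L^ku-\mathsf m(u)$, which gives (S1). The gradient of $v_c$ on $O_c$ is at most $C\|v\|$, so $\|S\|\le C\kappa^k$. Since $R$ does not depend on $k$, a large fixed $k$ gives (S2). The radii $5$ and $1/2$ give (S3).

By Lemma 4.3(2), computing $P_nRSP_nv$ takes a bounded number of evaluations, products, and compositions $v_{c,\beta}\circ g$. Here $g$ is the $\zeta$-coordinate of some $f_w\circ\psi_\gamma$.

The Jacobian of $g$ may be singular, so replace $g(\zeta)$ by $g(\zeta)+\delta\zeta$. Its leading principal minors are monic polynomials in $\delta$, hence nonzero for all small $\delta>0$. Cauchy's estimates on a fixed small polydisc show that the resulting operator $T_n$ differs from $P_nRSP_n$ by at most $\delta C^n$. Take $\delta=C_1^{-n}$ with a large integer $C_1$. By Lemma 4.2, Proposition 3.2 applies with $e=D$.

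It remains to evaluate the terms of (3.1) for $u=\Phi$. The number $\mathsf m(\Phi)$ costs $O(1)$, and $\mathsf m\circ S$ costs $O(n^D)$ on $P_nX$.

The vector $P_nR\Phi$ is obtained from logarithms of power series. Their nonconstant terms follow from logarithmic differentiation. Their constant terms are logarithms of fixed numbers $s$ with $\operatorname{Re}s>0$. The series in $(s-1)/(s+1)$ gives these within $C_1^{-n}$ in $O(n)$ operations, which suffices. Take $n=n_j\asymp L$. ∎

## 5 Construction of constellations

**Lemma 5.1.** *For an invertible family, the Zariski closure $V$ of $\mathcal K$ is irreducible and is smooth at every point of $V\cap\Omega$. Each $A_i$ maps its projective closure $\overline V$ onto itself.*

*Proof.* We have $A_i\overline V\subset\overline V$, and equality follows from invertibility and the descending chain condition. So the singular locus is closed and invariant. If it met $\Omega$, it would contain $\mathcal K$ by Lemma 3.1, contradicting Zariski density.

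Every irreducible component meets $\mathcal K$ and is fixed by a power of $A_0$, so it contains $b$. Smoothness at $b$ leaves only one component. ∎

*Proof of Theorem 1.2(1).* Use the scheme of §4.4 with real smooth charts $\psi_c$, as Lemma 5.1 permits. For a general family take $V=\Delta_{\mathbb C}$ and $d$ in place of $D$.

Let $n=n_j$ be large, and let $\psi_{c,n}$ be the Taylor polynomial of $\psi_c$ below degree $n$. It maps $\{|\zeta|\le4\}$ into $\Omega$. The functions $u\circ\psi_{c,n}$ and $u\circ\psi_c$ agree below degree $n$, so they differ in $\mathcal A$ by at most $C2^{-n}\|u\|$.

Let $I_n$ be tensor interpolation on the grid $\{0,\frac1{4n},\dots,\frac{n-1}{4n}\}^D$. Hermite's formula with contours of radius $4$ bounds the interpolation error of $u\circ\psi_{c,n}$ on $|\zeta|\le3/2$ by $C(7/15)^n\|u\|$. Hence, by (3.1), the functional
$$\eta(u)=\mathsf m(u)+\mathsf m\Big(SB_jP_n\big(I_n(u\circ\psi_{c,n})\big)_c\Big)$$
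satisfies
$$|\eta(u)-\nu(u)|\le Ce^{-cn}\|u\|_{H^\infty(\Omega)}.\tag{5.1}$$

It is a real linear combination of values of $u$ at $O(n^D)$ points of $\Delta^\circ$. Evaluation on the grid finds these points in $\widetilde O(n^D)$ operations. The map from the values to $\eta(u)$ is a straight-line program of length $\widetilde O(n^D)$, and its gradient is the vector of weights. By Baur–Strassen [BaS], a gradient costs at most a constant times the length of the program. Adding a multiple of $\delta_b$ makes the mass one and preserves (5.1).

Put $\chi_j(x)=(x_j-a_j)/(x_j+a_j)$. The kernel $K_a$ equals $\prod_j(1-\chi_j(x)\chi_j(y))^{-1}$, so
$$\|\eta-\mathcal L^*\eta\|_{K_a}^2=\sum_{\beta\in\mathbb Z_{\ge0}^{d+1}}\big|(\eta-\nu)(\chi^\beta-\mathcal L\chi^\beta)\big|^2.$$
By Lemma 3.1, $|\chi_j|\le\theta<1$ on $\Omega$ and on every $f_i(\Omega)$. Thus (5.1) bounds the sum by $Ce^{-2cn}$. Take $n\asymp L$. ∎

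## 6 Coxeter number and complexity

### 6.1 Overview

A constellation integrates all analytic functions accurately, whereas $\lambda$ involves only logarithms of linear forms. We show that their Taylor polynomials lie in small simple modules over $\operatorname{Lie}H$. For Grassmannians, this reflects the fact that $\log\det(I-XY)$ involves only hook Schur functions; compare the expansions of Faraut–Korányi [FK].

The main task is to apply group elements to these modules in nearly linear time. Our coordinates come from a Heisenberg subalgebra, as in the constructions of minimal representations by Joseph [J] and Kazhdan–Savin [KS].

### 6.2 Fast action on a small module

In this subsection, $\mathfrak g$ is a simple Lie algebra with Coxeter number $h$ and Chevalley root vectors $e_\gamma$. For a simple root $\alpha$, let $M=M_\alpha$ be the simple module of highest weight $-\alpha$, with highest weight vector $v$. We use the following known fact.

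**Theorem 6.1.** *The Gelfand–Kirillov dimension of $M_\alpha$ is $h-1$.*

This is a case of Lusztig's formula: the dimension is the number of positive roots minus $\mathbf a(s_\alpha w_0)$ [BXX, §2]. Equivalently, it is half the dimension $2h-2$ of the minimal special nilpotent orbit; see [BJW].

The *depth* of a weight $-\sum k_\beta\beta$, summed over simple roots, is $\sum k_\beta$. Let $M_{\le n}$ be the part of depth at most $n$. For the usual filtration of the enveloping algebra, $M_{\le n}\subset U_n(\mathfrak g)v\subset M_{\le hn}$. So the Hilbert polynomial gives
$$\dim M_{\le n}\asymp n^{h-1}.\tag{6.1}$$

**Proposition 6.2.** *Elements of $M_{\le n}$ can be encoded, not necessarily uniquely, by $O(n^{h-1})$ numbers, so that each of the following costs $\widetilde O(n^{h-1})$.*

- *(a) Linear combinations, truncation by depth, and the action of a fixed torus element.*
- *(b) Forming $\sum_{k\le n}a_ke_{-\alpha}^{k-1}v$, or reading the components $a_ke_{-\alpha}^{k-1}v$ of weights $-k\alpha$ from a given element.*
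- *(c) Applying $\exp(se_\beta)$ for simple $\beta$, or $\exp(se_{-\beta})$ for simple $\beta\ne\alpha$. The result lies in $M_{\le Cn}$.*
- *(d) Applying $\exp(se_{-\alpha})$ and truncating at depth $n$.*

*Proof.* In Steps 1–3, $\mathfrak g$ is simply laced and $(\gamma,\gamma)=2$ for all roots.

**Step 1: coordinates.** Put $z=e_{-\alpha}$. The identity $\sum_\delta(\delta,\alpha)^2=4h$ shows that $2h-4$ roots satisfy $(\delta,\alpha)=-1$. They form $h-2$ pairs $\{\delta,-\alpha-\delta\}$, each with one negative and one positive root. Call the corresponding root vectors $x_j$ and $y_j$, scaled so that $[y_j,x_j]=z$. All other brackets among $x_j,y_j,z$ vanish.

The vectors killed by a power of $z$ form a submodule. It does not contain $v$, since $(-\alpha,\alpha)<0$. So $M$ embeds in the localization $M[z^{-1}]$, which is again a $\mathfrak g$-module because $\operatorname{ad}z$ is nilpotent.

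On this module, $x_j$ and $\partial_j=z^{-1}y_j$ satisfy the Weyl relations, and the $\partial_j$ are locally nilpotent. The module is therefore $\mathbb C[x]\otimes\bigcap_j\ker\partial_j$. Since $z$ is invertible and lowers the eigenvalue of the coroot $\alpha^\vee$ by $2$, we obtain
$$M[z^{-1}]=F\otimes\mathbb C[x_1,\dots,x_{h-2},z^{\pm1}],$$
where $F$ is spanned by weight vectors.

Any $r$ independent vectors of $F$, multiplied by a power of $z$, generate a free $\mathbb C[x,z]$-submodule of $M$. This forces $\dim M_{\le n}\ge(cr-o(1))n^{h-1}$, with $c$ independent of $r$. By (6.1), $F$ is finite-dimensional. Choose a weight basis of $F$ containing $z^{-1}v$.

Sufficiently long iterated brackets of an element of $\mathfrak g$ with $x_j,z$ vanish. So $\mathfrak g$ acts by matrix differential operators over $\mathbb C[x,z^{\pm1}]$. Elements of $M_{\le n}$ therefore involve only exponents of size $O(n)$. We store their coefficient arrays. Every monomial is a weight vector, so (a) and (b) follow.

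**Step 2: exponentiating $e_\gamma$ for a root $\gamma\ne\alpha$.** For each pair from Step 1,
$$(\gamma,\delta)+(\gamma,-\alpha-\delta)=-(\gamma,\alpha)\ge-1.$$
One of these two integers is nonnegative. So we can choose $t_j\in\{x_j,y_j\}$ commuting with $e_\gamma$.

If $(\gamma,\alpha)\le0$, then $e_\gamma$ also commutes with $z$. If $(\gamma,\alpha)=1$, then $[e_\gamma,z]$ is a multiple of $e_{\gamma-\alpha}$, which is the vector chosen from the pair $\{\gamma-\alpha,-\gamma\}$. In both cases $t_*=[e_\gamma,z]$ is zero or a multiple of some $t_j$.

Reindex and rescale the array by using the monomials
$$z^a\prod_{t_j=x_j}x_j^{b_j}\prod_{t_j=y_j}\frac{(x_j/z)^{b_j}}{b_j!}.$$
Now $z$ raises $a$ by one. The operator $t_j$ raises $b_j$ if $t_j=x_j$, and lowers $b_j$ if $t_j=y_j$, negative indices being discarded. Hence a matrix polynomial in $t,z^{\pm1}$ acts by convolutions of $(h-1)$-dimensional arrays.

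Let $\partial$ be differentiation of the factor $z^a$ in this basis. The algebra of differential operators is generated by $z^{\pm1},t_j$ and their conjugates, namely $\partial$ and either $\partial_j$ or $-x_j/z$. Thus the commutant of $z,t$ in it is $\mathbb C[t,z^{\pm1}]$. Since $e_\gamma-t_*\partial$ commutes with $z$ and all $t_j$,
$$e_\gamma=t_*\partial+\Xi(t,z)$$
for a fixed matrix $\Xi$ over $\mathbb C[t,z^{\pm1}]$. Differentiating in $s$ verifies the formal identity
$$\exp(se_\gamma)=\Big(\sum_{k\ge0}\frac{s^k}{k!}\Gamma_k\Big)\exp(st_*\partial),\qquad \Gamma_0=I,\quad\Gamma_{k+1}=t_*\frac{\partial\Gamma_k}{\partial z}+\Xi\,\Gamma_k.\tag{6.2}$$

To obtain the components of depth between $1$ and $Cn$, we need only terms of order $O(n)$ in $s$. Each entry of $\Gamma_k$ has a definite weight and exponents $O(k)$. The weight determines the exponent of $z$ from those of $t$, so there are $O(k^{h-2})$ terms. All the required $\Gamma_k$ thus cost $O(n^{h-1})$ together, and the first factor in (6.2) is applied by fast convolution.

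The second factor is also a convolution, treating $a\ge0$ and $a<0$ separately. Indeed, $\partial$ is a shift on the basis $z^a/a!$ for $a\ge0$, and on the basis $(-1)^a(-a-1)!\,z^a$ for $a<0$. The total cost is $\widetilde O(n^{h-1})$.

**Step 3: operations (c) and (d).** Step 2 gives (d). For simple $\beta\ne\alpha$, we have $e_{-\beta}^2v=0$ and $(\operatorname{ad}e_{-\beta})^3=0$. So $e_{-\beta}^{2n+2}$ kills $M_{\le n}$. Step 2 therefore gives (c), except for $\exp(se_\alpha)$.

If $\beta$ is a simple root adjacent to $\alpha$, then $\exp(se_\alpha)$ is the group commutator of $\exp(e_{\alpha+\beta})$ and $\exp(\pm se_{-\beta})$. Both are covered by Step 2. In rank one, $e_\alpha z^kv=-k(k+1)z^{k-1}v$. This is a shift after rescaling, so its exponential is again a convolution.

**Step 4: the other types.** The algebras $B_r,C_r,F_4,G_2$ are fixed subalgebras of diagram automorphisms of $D_{r+1},A_{2r-1},E_6,D_4$, respectively. The Coxeter numbers agree: they are $2r,2r,12,6$. Each $e_{\pm\beta}$ with $\beta$ simple is a sum of commuting vectors $e_{\pm\hat\beta}$ of the larger algebra, over an orbit of simple roots.

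Choose $\hat\alpha$ above $\alpha$, with highest weight vector $\hat v\in M_{\hat\alpha}$. The module $U(\mathfrak g)\hat v$ has highest weight $-\alpha$, so it maps onto $M_\alpha$, preserving depth. Encode an element by any preimage of depth at most $n$. Operations (a), (c) and (d) are inherited. So is (b), because $e_{-\alpha}^k\hat v=e_{-\hat\alpha}^k\hat v$. ∎

### 6.3 The logarithms lie in small modules

Return to a positive invertible family. A point $x\in E$ defines $\bar x\in W^*$. Let $G$ act on $W^*$ on the right by $(xg)(p)=x(gp)$, so that $\bar xg_w=\overline{A_wx}$. It acts on functions by $(gu)(x)=u(xg)$. Let $\ell\in\mathcal K'$ be the left Perron vector of $A_0$.

**Lemma 6.3.** *The group $H$ is semisimple and irreducible on $W$, and $G^0\subset\mathbb C^*H$. The images of $\mathcal K$ and $\mathcal K'$ are Zariski dense subsets of the closed $H$-orbits $Y\subset\mathbb P(W^*)$ and $Y'\subset\mathbb P(W)$, respectively.*

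*Proof.* Let $b_w,\ell_w$ be the right and left Perron vectors of $A_w$. They are dense in $\mathcal K,\mathcal K'$. Normalized powers of $g_w$ converge to a nonzero multiple of $p\mapsto p(b_w)\ell_w$, and some power of $g_w$ lies in $G^0$.

A nonzero $G^0$-invariant subspace therefore contains some $\ell_w$. Since $\ell_w(b_{w'})>0$ for every $w'$, it contains every $\ell_{w'}$ and equals $W$. So $G^0$ is irreducible, hence reductive with scalar centre. This proves the first assertion.

The unique closed orbits $Y,Y'$ are $G$-invariant and span their spaces. By the same limits they contain all $[\bar b_w]$ and $[\ell_w]$, respectively. The Zariski closures of the two images are nonempty and $G$-invariant, so they equal $Y$ and $Y'$. ∎

If $H$ is trivial, then $g_i\ell=c_i\ell$ and $\lambda=\sum_i\pi_i\log c_i$. Assume from now on that $H$ is nontrivial.

Choose a Borel subgroup fixing $[\ell]$ and a maximal torus in it. Let $N^\pm$ be the maximal unipotent subgroups, and $Q$ the stabilizer of $[\ell]$ in $H$. For a simple root $\alpha$ write $\alpha^\vee\ell=n_\alpha\ell$, and put $\Theta=\{\alpha:n_\alpha>0\}$.

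Let $o\in W^*$ be the coefficient of $\ell$ in the weight decomposition. It is fixed by $N^-$. The cell $Y^\circ=Y\cap\{\ell\ne0\}$ has coordinates
$$\zeta\longmapsto o\prod_\gamma\exp(\zeta_\gamma e_\gamma),\tag{6.3}$$
where $\gamma$ runs over the roots of the unipotent radical of $Q$. The function $\zeta_\gamma$ has weight $-\gamma$. We identify $\mathbb C[Y^\circ]/\mathbb C$ with the polynomials vanishing at $o$, and let $P_n$ keep depths at most $n$.

**Lemma 6.4.** *For $\alpha\in\Theta$, the function $v_\alpha=(e_{-\alpha}\ell)/\ell$ generates a copy of $M_\alpha$ in $\mathbb C[Y^\circ]/\mathbb C$.*

*Proof.* It is nonzero of weight $-\alpha$, and $e_\beta v_\alpha=\delta_{\alpha\beta}n_\alpha$ is constant for simple $\beta$. So it is a highest weight vector in the quotient.

Let $u$ be any highest weight vector in the quotient. The $e_\beta u$ are constants, and they are not all zero because $N^+$ is transitive on $Y^\circ$. So the weight of $u$ is minus a simple root. Inside the module generated by $v_\alpha$, this forces $u\in\mathbb Cv_\alpha$. That module is therefore simple. ∎

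Put $\mathcal M=\bigoplus_{\alpha\in\Theta}M_\alpha$. Every simple factor of $H$ contributes to $\Theta$. So (6.1) gives
$$\dim\mathcal M_{\le n}\asymp n^{h-1},\qquad\text{and hence}\qquad h-1\le\dim Y\le d_*.\tag{6.4}$$

**Lemma 6.5.** *Fix $g\in G$ with $og\in Y^\circ$. Work with Taylor series at $o$, modulo constants. For $u\in\mathcal M_{\le n}$, both $P_n(gu)$ and $P_n\log(g\ell/\ell)$ belong to $\mathcal M_{\le n}$. In an encoding independent of $g$, computing them costs $\widetilde O(n^{h-1})$. So does evaluating $u$ at a fixed point of $Y^\circ$.*

*Proof.* Choose representatives $\tau$ of $G/G^0$ that normalize the Borel subgroup and the torus. They fix $[\ell]$ and $[o]$ and permute $\Theta$, so they preserve $\mathcal M$ and depth. Store an element as a formal sum $\sum_\tau\tau u_\tau$, with each $u_\tau$ encoded by Proposition 6.2.

By the Bruhat decomposition, $g\tau=\tau'n^-q$ up to a scalar, with $n^-\in N^-$ and $q\in Q$. The element $q$ is a finite product of torus elements, elements $\exp(se_\beta)$ with $\beta$ simple, and elements $\exp(se_{-\beta})$ with $\beta\notin\Theta$ simple. Apply these exactly.

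The element $n^-$ is a finite product of elements $\exp(se_{-\beta})$ with $\beta$ simple. These act on Taylor series at $o$ by their exponential series and never lower depth. Apply them with truncation. This computes $P_n(gu)$.

Similarly, if $g=\tau n^-q$ up to a scalar, then $\log(g\ell/\ell)=\tau\log(n^-\ell/\ell)$ modulo constants. Now use
$$\log\frac{n_1n_2\ell}{\ell}=n_1\log\frac{n_2\ell}{\ell}+\log\frac{n_1\ell}{\ell},\qquad \log\frac{\exp(se_{-\beta})\ell}{\ell}=\sum_{k\ge1}\frac{s^k}{k!}e_{-\beta}^{k-1}v_\beta,$$
where $v_\beta=0$ for $\beta\notin\Theta$.

For evaluation, note that $(\tau u)(x)=u(x\tau)$, and that every point of $Y^\circ$ is the image of $o$ under a finite product of elements $\exp(se_\beta)$ with $\beta$ simple. By telescoping, it suffices to find $u(o\exp(se_\beta))-u(o)$. Only the components $a_ke_{-\beta}^{k-1}v_\beta$ of weights $-k\beta$ contribute. The $\mathfrak{sl}_2$ relations give the value $n_\beta\sum_k(-1)^{k-1}(k-1)!\,a_ks^k$. ∎

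### 6.4 Proof of Theorem 1.4

Let $U$ be the intersection of $Y$ with the projective image of $\Omega\cap E$. It is a bounded open neighbourhood in $Y^\circ$ of the image of $\mathcal K$. Put $\mathcal B=H^\infty(U)$, and regard its elements as functions on $\mathcal K$ by pullback. The function
$$\Psi=\sum_i\pi_i\log(g_i\ell/\ell)$$
belongs to $\mathcal B$. On $\mathcal K$ it equals $\Phi+\mathcal L\log\ell-\log\ell$, so $\nu(\Psi)=\lambda$.

For $x\in\mathcal K$, let $c_x$ be the element of the unipotent radical of $Q$ with $[oc_x]=[\bar x]$. These elements form a compact set. Rescale the coordinates (6.3) so that $\{|\zeta|\le5\}c_x\subset U$ for all $x\in\mathcal K$. Write $c_w=c_{f_wb}$. By Lemma 3.1, for any $0<\delta<1/2$ and all large $k$,
$$Ug_wc_w^{-1}\subset\{|\zeta|\le\delta\}\qquad(|w|=k).$$

Let $X$ consist of tuples $(v_w)_{|w|=k}$ of elements of $\mathcal A$ vanishing at $0$, with the maximum norm. Define
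$$(Ru)_w(x)=u(xc_w)-u(oc_w),\qquad Sv(x)=\sum_{|w|=k}\pi_w\,v_w(xg_wc_w^{-1}).$$
Then $SRu=\mathcal L^ku-\mathsf m(u)$, which gives (S1). We have $\|R\|\le C$ independently of $k$, and $\|S\|\le\delta$, so a small $\delta$ gives (S2). A monomial of depth greater than $n$ has degree greater than $n/h$, which gives (S3).

Modulo constants,
$$(RSv)_{w'}=\sum_w\pi_w\,(c_{w'}g_wc_w^{-1})v_w,\qquad(R\Psi)_w=\sum_i\pi_i\log(c_wg_i\ell/\ell).$$
Finitely many group elements occur here, and each sends $o$ into $Y^\circ$. They, and their factorizations in Lemma 6.5, can be taken over the algebraic constants.

By Lemma 6.5, tuples with entries in $\mathcal M$ are preserved by $T_n=P_nRSP_n$ and include $P_nR\Psi$. Moreover, $T_n$, $P_nR\Psi$ and $\mathsf m\circ S$ each cost $\widetilde O(n^{h-1})$ on this subspace, and $\mathsf m(\Psi)$ costs $O(1)$. Proposition 3.2 with $e=h-1$ and $n\asymp L$ gives the work bound. The inequality $h-1\le d_*$ is in (6.4). ∎

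## 7 Minimality

### 7.1 Overview

To obtain exact orders, we must control an analytic function on an open subset of the Zariski closure by its values on $\mathcal K$. Along a suitable sequence of cylinders, the supremum of such a function drops at a slower and slower rate. We find these cylinders using Lelong numbers.

In §7.2 the family is invertible, and the Zariski closure $V$ of $\mathcal K$ has positive dimension.

### 7.2 A two-constants inequality

**Lemma 7.1.** *A holomorphic germ on $V$ at a point of $\mathcal K$ that vanishes on $\mathcal K$ is zero.*

*Proof.* Pull back by a long word whose cylinder lies in a connected domain of the germ. By Lemma 5.1, this reduces the claim to a germ at $b$. Extend it to a germ $u$ on the ambient space.

In the affine chart $\{\ell=1\}$ centred at $b$, the map $f_0$ is linear and invertible, with spectral radius less than one. Use a Jordan basis. Give each coordinate the modulus of its eigenvalue, and each monomial the corresponding product. Grouping by modulus writes $u=\sum_\mu u_\mu$, where each $u_\mu$ is a polynomial.

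Suppose that some $u_\mu$ does not vanish on $\mathcal K$. Take the largest such $\mu$, and $x\in\mathcal K$ with $u_\mu(x)\ne0$. The sequence $u_\mu(f_0^jx)$ is a nonzero exponential polynomial whose bases have modulus $\mu$, so it is not $o(\mu^j)$.

The terms of larger modulus vanish on this orbit. The sum of the terms of smaller modulus lies in an ideal generated by finitely many such monomials, so it is $o(\mu^j)$ along the orbit. This contradicts $u(f_0^jx)=0$ for large $j$. Hence every $u_\mu$ vanishes on $\mathcal K$, and therefore on $V$. ∎

**Proposition 7.2.** *There are a nonempty open set $O\subset V\cap\Omega$ and $0<\theta<1$ such that*
$$\|u\|_O\le\|u\|_{\mathcal K}^{\theta}\,\|u\|_\Omega^{1-\theta}\qquad(u\in H^\infty(\Omega)),$$
*where all norms are supremum norms.*

*Proof.* Replace the letters by words of a large fixed length, so that $f_i(\Omega)\Subset\Omega$. Let $U$ be the union of the finitely many connected components of $V\cap\Omega$ that meet $\mathcal K$. It is a manifold, and $O=\bigcup_if_i(U)\Subset U$ is open.

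For a plurisubharmonic $\varphi$ on $U$, allowed to be $-\infty$ on components, put
$$s_w(\varphi)=\sup_{f_w(U)}\varphi,\qquad \delta_w(\varphi)=s_w(\varphi)-\max_is_{wi}(\varphi).$$

*Claim.* There is $C_0\ge1$ such that, whenever $\varphi\le0$ and $\sup_O\varphi\ge-1$, some nonempty word satisfies $s_w(\varphi)\ge-C_0$ and $\delta_w(\varphi)\le1/2$.

Otherwise, let $\varphi_n$ be a counterexample for $C_0=n$. By compactness of plurisubharmonic families [Hö], a subsequence converges in $L^1_{\rm loc}$, on some component $U_0$, to a plurisubharmonic $\varphi\not\equiv-\infty$.

Siu's theorem [Si] says that, for $\gamma>0$, the points where $\varphi$ has Lelong number at least $\gamma$ form a proper analytic subset. By Lemma 7.1, some $x\in\mathcal K\cap U_0$ has Lelong number less than $\gamma$. Thus $\sup_{B(x,t)}\varphi\ge2\gamma\log t$ for small $t$.

Let $w^j$ be the prefix of length $j$ of an address of $x$. For large $j$, we have $f_{w^j}(U)\Subset U_0$. This set contains $V\cap B(x,e^{-C_1j})$, with $C_1$ depending only on the family, because the inverse projective maps are Lipschitz and preserve $\overline V$.

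Choose $\gamma=1/(32C_1)$. Then $m_j=s_{w^j}(\varphi)\ge-j/16$ for large $j$. Hence we can fix a large $j$ with $m_{j-1}-m_{j+1}\le1/4$. Hartogs' lemma and $L^1$ convergence give, respectively,
$$\limsup_n s_{w^j}(\varphi_n)\le m_{j-1},\qquad\liminf_n s_{w^{j+1}}(\varphi_n)\ge m_{j+1}.$$
So $w^j$ satisfies both requirements for $\varphi_n$ when $n$ is large. This contradiction proves the claim.

Now take $\varphi=\log|u|$, assuming $u\not\equiv0$ on $O$, and let $\delta>\sup_U\varphi-\sup_O\varphi$. After rescaling, the claim gives a word with $s_w\ge\sup_U\varphi-C_0\delta$ and $\delta_w\le\delta/2$. Repeat with $\varphi\circ f_w$ and $\delta/2$, and continue.

The resulting nested sets shrink to a point $x\in\mathcal K$. Upper semicontinuity gives $\varphi(x)\ge\sup_U\varphi-2C_0\delta$. Letting $\delta$ decrease proves the inequality with $\theta=1/(2C_0)$. ∎

### 7.3 Proof of Theorem 1.2(2)

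Let $\mathscr H_a$ be the reproducing kernel space of $K_a$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of the quadratic form $\|u-\mathcal Lu\|^2_{L^2(\nu)}$ on it. We use three results of [A], valid for every positive family.

- [A, Lemma 8.1] If $P$ is real and homogeneous of degree $n$, the $\mathscr H_a$-norm of $P\prod_j(1+x_j)^{-n}$ is at most the supremum of $|P|$ on the unit polydisc.
- [A, Lemma 7.1] For some $0<\vartheta<1$, if $\nu(u)=0$, then $\|u\|_{\mathcal K}\le C\|u-\mathcal Lu\|_{L^2(\nu)}^\vartheta\|u\|_{\mathscr H_a}^{1-\vartheta}$.
- [A, Proposition 7.10] A constellation with at most $s$ atoms has defect at least $c\,\sigma_{s+1}^4$.

Apply Proposition 7.2 to an invertible subfamily of constellation dimension $r\ge1$. Its attractor is contained in $\mathcal K$. Choose $r$ of the coordinates $x_j$ that are local coordinates at a point of $O$.

A real polynomial of degree at most $n$ in these coordinates, with coefficient norm one, has supremum at least $C^{-n}$ on $O$ and at most $C^n$ on $\Omega$. Its supremum on $\mathcal K$ is therefore at least $C^{-n}$.

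Homogenize and apply the first result. We obtain a space of dimension $\binom{n+r}r$ on which $\|u\|_{\mathscr H_a}\le C^n\|u\|_{\mathcal K}$. On its subspace $\nu(u)=0$, the second result gives $\|u-\mathcal Lu\|_{L^2(\nu)}\ge C^{-n}\|u\|_{\mathscr H_a}$.

By min–max, $\sigma_j\ge C^{-n}$ for $j<\binom{n+r}r$. The third result now bounds the defect of any constellation with $s$ atoms below by $\exp(-Cs^{1/r})$. ∎

### 7.4 Proof of Theorem 1.5

**Upper bound.** Use the scheme of §6.4. The functions $u_p=\log(p/\ell)$, for $p\in\mathcal K'$, depend continuously on $p$ in $\mathcal B$. Since $[c_wp]\in Y'$ and $o(c_wp)\ne0$, we have $[c_wp]\in N^-[\ell]$. Lemma 6.5 gives $P_n(Ru_p)_w\in\mathcal M_{\le n}$.

On a neighbourhood of $f_w(\mathcal K)$ in $\mathcal K$,
$$\log p^\top x=\log\ell^\top x+u_p(f_wb)+(Ru_p)_w(\bar xc_w^{-1}).$$
By (S3) and (6.4), truncation approximates this with rank $O(n^{h-1})$ and error $Ce^{-cn}$. A partition of unity on $\mathcal K$ gives $\varrho(\varepsilon)\le CL^{h-1}$.

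**Lower bound.** Apply Proposition 7.2 to the family and its transpose, obtaining $O\subset\Omega$ and $O'\subset\Omega'$ with a common $\theta$. Take the neighbourhoods so small that $\log p^\top x$ is bounded and holomorphic on $\Omega'\times\Omega$.

By Lemmas 5.1 and 6.3, the maps $O\to Y$ and $O'\to Y'$ are submersions at some points $x,p$. The group $H$ is transitive on pairs with nonzero pairing. After conjugating the Borel subgroup and torus, we may therefore take their images as the base pair $(o,\ell)$.

Choose local sections $x(\zeta)\in O$ and $p(\zeta')\in O'$, using (6.3) and the opposite coordinates on $Y'$. Up to a function of $\zeta$ and a function of $\zeta'$, the kernel $\log p(\zeta')^\top x(\zeta)$ equals $\log Z$, where
$$Z(\zeta',\zeta)=o\Big(\prod_\gamma\exp(\zeta_\gamma e_\gamma)\prod_\gamma\exp(\zeta'_\gamma e_{-\gamma})\,\ell\Big).$$

Let $\mathsf C_n$ be the matrix of Taylor coefficients of $\log Z$, indexed on both sides by monomials of depth $1,\dots,n$. Up to factorials, its rows are the polynomials $\prod_\gamma e_{-\gamma}^{a_\gamma}\log\ell$. The negative root vectors of the Levi subgroup of $Q$ kill $\ell$. So, by Poincaré–Birkhoff–Witt, the rows span $\mathcal M_{\le n}$. By (6.4), $\mathsf C_n$ has rank $r_n\ge cn^{h-1}$.

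Kostant's integral form shows that $Z$ has integer coefficients, and its constant term is $1$. The entries of $\mathsf C_n$ therefore have the common denominator $\operatorname{lcm}(1,\dots,n)\le C^n$. A nonzero minor of order $r_n$ shows that the product of the nonzero singular values is at least $C^{-nr_n}$. Each of them is at most $C^n$, by Cauchy's estimates. Hence
$$\text{the }\lceil r_n/2\rceil\text{-th singular value of }\mathsf C_n\text{ is at least }C^{-3n}.\tag{7.1}$$

Let $\phi$ be the functional that extracts one coefficient of depth at most $n$ from $u(x(\zeta))$. For $t>0$, Proposition 7.2 gives
$$|\phi(u)|\le C^n\|u\|_O\le C^n\big(e^{t/\theta}\|u\|_{\mathcal K}+e^{-t}\|u\|_\Omega\big).$$
By Hahn–Banach, there is a complex measure $\mu$ on $\mathcal K$, of total variation at most $C^ne^{t/\theta}$, with $\|\phi-\mu\|\le C^ne^{-t}$ as functionals on $H^\infty(\Omega)$. In particular, $\mu$ has norm at most $2C^n$ on that space. Do the same with $\phi',\mu'$ on the transposed side.

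By Fubini and the identity $\phi'\otimes\phi-\mu'\otimes\mu=(\phi'-\mu')\otimes\phi+\mu'\otimes(\phi-\mu)$, each entry of $\mathsf C_n$ is within $C^ne^{-t}$ of $\iint\log p^\top x\,d\mu'\,d\mu$. Consequently, $\mathsf C_n$ is within
$$C^n\big(e^{-t}+e^{2t/\theta}\varepsilon\big)$$
in operator norm of a matrix of rank at most $\varrho(\varepsilon)$.

Take $t=C_1n$ and $n=\lfloor L/C_2\rfloor$, with $C_1$ and then $C_2$ large. This distance is then smaller than the bound in (7.1). Hence $\varrho(\varepsilon)\ge r_n/2\ge cL^{h-1}$. ∎
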